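\documentclass[reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Arc}{Arc}
\DeclareMathOperator{\Int}{int}
\newcommand{\Sone}{\mathbb S^1}
\newcommand{\ZG}{\mathcal Z_{\mathcal G_{d+1}}}
\newcommand{\ZT}{\mathcal Z_{\mathcal T_{d+1}}}
\newcommand{\ZS}{\mathcal Z_{\mathcal S_{d+1}}}
\newcommand{\ZC}{\mathcal Z_{\mathcal C_{d+1}}}

\title[Antiferromagnetic Lee--Yang zeros on and near the circle]{Lee--Yang zeros of the antiferromagnetic Ising model on and near the unit circle}
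\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine where on the unit circle the zeros of the antiferromagnetic Ising partition function accumulate, for graphs with a given degree bound. For every degree and every temperature above the critical one, the zeros lying on the circle are dense in the whole complement of the zero-free arc of Peters and Regts, and spherically symmetric trees suffice. This confirms a prediction of Bencs, Buys, Guerini and Peters. We show moreover that the zeros of trees are dense in a two-dimensional neighborhood of this complementary arc, its endpoints excepted. The proofs rest on an expansion property of the rational semigroup generated by the tree recursion.
\end{abstract}

\maketitle

\section{Introduction}

Complex zeros of partition functions govern phase transitions, and they limit the interpolation method for approximate counting \cite{Ba16,PaR17}. For both reasons one would like to know exactly where the zeros of graphs of bounded degree accumulate. For the ferromagnetic Ising model the answer is known. In this paper we give the answer on the unit circle for the antiferromagnetic model, and we show that, unlike in the ferromagnetic case, the zeros spread into open subsets of the plane around the circle.

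For a finite simple graph $G=(V,E)$ and a fixed $b>0$, the \emph{partition function of the Ising model} is the polynomial
\[
Z_G(\lambda)=\sum_{U\subseteq V}\lambda^{|U|}\,b^{|\delta(U)|},
\]
where $\delta(U)$ is the set of edges joining $U$ to $V\setminus U$. The model is \emph{ferromagnetic} for $b<1$ and \emph{antiferromagnetic} for $b>1$. Fix $d\ge2$. We consider four nested classes
\[
\mathcal C_{d+1}\subset\mathcal S_{d+1}\subset\mathcal T_{d+1}\subset\mathcal G_{d+1}.
\]
Here $\mathcal G_{d+1}$ consists of all graphs of maximum degree at most $d+1$, and $\mathcal T_{d+1}$ of the rooted trees in which every vertex has at most $d$ children. Such a tree is \emph{spherically symmetric}, and belongs to $\mathcal S_{d+1}$, if the number of children of a vertex depends only on its depth. It is a \emph{Cayley tree}, and belongs to $\mathcal C_{d+1}$, if in addition this number is always $d$ or $0$. For a class $\mathcal H$ we let $\mathcal Z_{\mathcal H}$ be the set of all zeros of the polynomials $Z_G$ with $G\in\mathcal H$. By $\Arc[\alpha,\beta]$ and $\Arc(\alpha,\beta)$ we mean the closed and the open arc of the unit circle $\Sone$ running counterclockwise from $\alpha$ to $\beta$.

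For $b<1$ all zeros lie on $\Sone$ by the theorem of Lee and Yang \cite{LY52}. The closure of $\ZG$ is then an explicit arc or the whole circle, and it equals the closure of $\ZC$; see \cite{PR20,CHJR19}. These results are proved by iterating the last of the rational maps
\[
f_k(z)=f_{k,\lambda}(z)=\lambda\,\gamma(z)^k,\qquad \gamma(z)=\frac{z+b}{bz+1},\qquad k=1,\dots,d.
\]

From now on $b>1$. When $b<\frac{d+1}{d-1}$, two parameters on the upper half of the circle are distinguished. The first, $\lambda_0=e^{i\theta_0}$, has the smallest positive argument among the solutions of $f_{d,\lambda}(\lambda)=1$. The second, $\lambda_1$, is the one for which $f_d$ has a parabolic fixed point. One has $0<\theta_0<\arg\lambda_1<\pi$. Peters and Regts found a zero-free sector.

\begin{theorem}[{\cite[Theorem B]{PR20}}]\label{thm:PR}
If $1<b<\frac{d+1}{d-1}$, then $\ZG$ is disjoint from the open sector $\mathbb R_{>0}\cdot\Arc(\overline{\lambda_0},\lambda_0)$.
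\end{theorem}

The rest of the circle was studied by Bencs, Buys, Guerini and Peters.

\begin{theorem}[{\cite[Theorem 1.4]{BBGP}}]\label{thm:BBGP}
If $b\ge\frac{d+1}{d-1}$, then $\ZC\cap\Sone$ is dense in $\Sone$. If $1<b<\frac{d+1}{d-1}$, then $\ZC\cap\Sone$ accumulates at $\lambda_0$ and at every point of $\Arc[\lambda_1,\overline{\lambda_1}]$, but $\overline{\ZC}$ meets $\Arc[\lambda_0,\lambda_1]$ in a nowhere dense set. Moreover, $\ZG\cap\Sone$ is dense in $\Arc[\lambda_0,\lambda_3]$ for some $\lambda_3\in\Arc(\lambda_0,\lambda_1)$.
\end{theorem}

The parameter $\lambda_3$ comes from a perturbation argument at $\lambda_0$. Allowing zeros off the circle, the same authors showed that $\overline{\ZG}$ contains a possibly longer arc $\Arc[\lambda_0,\lambda_2)$, on which a certain subsemigroup of $\langle f_1,\dots,f_d\rangle$ is hyperbolic. On the basis of computer evidence they predicted that
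\[
\overline{\ZG}\cap\Sone=\Arc[\lambda_0,\overline{\lambda_0}].
\]
To our knowledge this has remained open. We prove it in two stronger forms. Below, $\Int$ denotes the interior in $\mathbb C$.

\begin{theorem}\label{thm:main}
Let $d\ge2$. If $1<b<\frac{d+1}{d-1}$, then the following hold.
\begin{enumerate}
\item {\bf Density on the circle.}
\[
\overline{\ZS\cap\Sone}=\overline{\ZG\cap\Sone}=\overline{\ZG}\cap\Sone=\Arc[\lambda_0,\overline{\lambda_0}].
\]
\item {\bf Density near the circle.}
\[
\Int\big(\overline{\ZT}\big)\cap\Sone=\Int\big(\overline{\ZG}\big)\cap\Sone=\Arc(\lambda_0,\overline{\lambda_0}).
\]
\end{enumerate}
If $b=\frac{d+1}{d-1}$, then $\Int\big(\overline{\ZT}\big)$ contains $\Sone\setminus\{1\}$, and if $b>\frac{d+1}{d-1}$, then it contains $\Sone$.
\end{theorem}

The inclusions of the left-hand sides in the two arcs follow from Theorem~\ref{thm:PR}. This is the only earlier result on zeros that we use.

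\begin{remark}
Statement (2) has no counterpart for $b<1$, nor for Cayley trees, whose zeros near $-1$ accumulate only on the circle \cite[Remark 1.5]{BBGP}. Our proof of (2) uses trees that are not spherically symmetric, and we do not know whether $\mathcal S_{d+1}$ suffices there. It also gives no explicit size for the neighborhood of the arc.
\end{remark}

As in \cite{BBGP}, we choose the degrees one at a time so that an orbit stays outside an arc around the attracting fixed point of $f_d$. The new point is that a greedy choice is expanding, for a metric with a pole at that fixed point, throughout the range of parameters. No hyperbolic subsemigroup is needed. It follows that the Julia set of the semigroup $\langle f_1,\dots,f_d\rangle$ is the whole circle for every $\lambda\in\Arc(\lambda_0,\overline{\lambda_0})$. To turn expansion into zeros we continue a shadowing identity along the arc, an idea taken from \cite[Section 6.2]{BBGP}. We use it for the real functions on the arc, which keeps the zeros on the circle, and we continue towards $\lambda=-1$, where a one-line computation gives a contradiction.

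For (2) we first show that the ratios of trees take a dense set of values on $\Sone$, for every $\lambda\ne-1$ in the open arc. Density results of this kind were obtained in \cite{BGPR} for the ferromagnetic model, and in \cite{BGGS,dBBGPR} for the independence polynomial. We then approach a repelling fixed point by means of Fibonacci-type trees, a device introduced for the independence polynomial by Bez\'akov\'a, Galanis, Goldberg and \v Stefankovi\v c \cite{BGGS}. We need only its local version, which works here because the maps $f_k$ reverse the orientation of the circle.

Section~\ref{sec:angles} collects some identities in angular coordinates, and Section~\ref{sec:expansion} establishes the expansion. Statement (1) is proved in Section~\ref{sec:circle}. The density of ratios is the subject of Section~\ref{sec:ratios}, and the remaining statements are proved in Section~\ref{sec:near}. For the theorems of Montel, Denjoy--Wolff and Koenigs we refer to \cite{Mi06}.

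\subsection{Ratios of trees}

For a rooted tree $T$ write $Z_T=Z_T^{in}+Z_T^{out}$, according to whether $U$ contains the root, and consider the rational function $R_T=Z_T^{in}/Z_T^{out}$. If the children of the root carry the subtrees $T_1,\dots,T_k$, then
\[
Z_T^{in}=\lambda\prod_{j=1}^k\big(Z_{T_j}^{in}+bZ_{T_j}^{out}\big),\qquad
Z_T^{out}=\prod_{j=1}^k\big(bZ_{T_j}^{in}+Z_{T_j}^{out}\big),
\]
and therefore
\begin{equation}\label{eq:recursion}
R_T(\lambda)=\lambda\prod_{j=1}^k\gamma\big(R_{T_j}(\lambda)\big).
\end{equation}
Thus the family $\mathcal R=\{R_T:T\in\mathcal T_{d+1}\}$ contains the function $\lambda$ and is closed under the operation \eqref{eq:recursion} with $k\le d$. By induction every $R\in\mathcal R$ vanishes at $0$ and maps $\Sone$ to itself. Since $Z_T=Z_T^{out}(1+R_T)$, the equality $R_T(\lambda)=-1$ implies $Z_T(\lambda)=0$.

A \emph{word} is a finite, possibly empty, sequence $w=(k_1,\dots,k_n)$ in $\{1,\dots,d\}$. We put $f_w=f_{k_n}\circ\dots\circ f_{k_1}$ and denote concatenation of words by juxtaposition. As $f_k(1)=\lambda$, for every non-empty word $w$ the function $\lambda\mapsto f_{w,\lambda}(1)$ is the ratio of a spherically symmetric tree. In particular
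\begin{equation}\label{eq:sphzero}
f_{w,\lambda}(1)=-1\quad\Longrightarrow\quad\lambda\in\ZS.
\end{equation}

\section{Angular coordinates}\label{sec:angles}

We write $x\equiv y$ for congruence modulo $2\pi$. Put $a=\frac{b-1}{b+1}\in(0,1)$, so that $b<\frac{d+1}{d-1}$ if and only if $da<1$. Define continuous real functions $\ell>0$ and $h$ by
\[
\cos\tfrac x2+ia\sin\tfrac x2=\ell(x)\,e^{ih(x)/2},\qquad h(0)=0.
\]
A direct computation gives
\[
\gamma(e^{ix})=e^{-ih(x)},\qquad h'(x)=\frac a{\ell(x)^2}=\frac a{\cos^2\frac x2+a^2\sin^2\frac x2}.
\]
The function $h$ is odd and real analytic, with $h(\pi)=\pi$ and $h(x+2\pi)=h(x)+2\pi$. On $[0,\pi]$ its derivative increases strictly from $a$ to $1/a$. In particular $0<h(x)<x$ on $(0,\pi)$. From the definition we get $\ell(x)\ell(y)\sin\frac{h(x)-h(y)}2=a\sin\frac{x-y}2$, whence
\begin{equation}\label{eq:twopoint}
\sin^2\frac{h(x)-h(y)}2=h'(x)h'(y)\sin^2\frac{x-y}2,
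\end{equation}
and, on taking $y=-x$,
\begin{equation}\label{eq:sinh}
\sin h(x)=h'(x)\sin x.
\end{equation}

For $\lambda=e^{i\theta}$ the restriction of $f_k$ to the circle lifts to
\[
F_k(x)=F_{k,\theta}(x)=\theta-kh(x).
\]
We define $F_w$ in the same way as $f_w$. Recall that $|\sin kt|<k|\sin t|$ for $k\ge2$ and $t\notin\pi\mathbb Z$. Together with \eqref{eq:twopoint} this gives the following form of Julia's inequality.

\begin{lemma}\label{lem:julia}
If $x\not\equiv y$, then
\[
|F_k'(x)|\,|F_k'(y)|\,\sin^2\frac{x-y}2\ \ge\ \sin^2\frac{F_k(x)-F_k(y)}2,
\]
with strict inequality when $k\ge2$. Consequently, if $w$ contains a letter $k\ge2$ and $F_w$ fixes or interchanges $x$ and $y$ modulo $2\pi$, then $|F_w'(x)F_w'(y)|>1$.
\end{lemma}

\begin{proof}
With $t=\frac{h(x)-h(y)}2$ the two sides equal $k^2\sin^2t$ and $\sin^2kt$. For the last statement, note that the orbits of $x$ and $y$ stay distinct modulo $2\pi$, and multiply the inequalities along them.
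\end{proof}

The equation $f_{d,\lambda}(\lambda)=1$ reads $\theta-dh(\theta)\equiv0$. The function $x-dh(x)$ is strictly concave on $[0,\pi]$, vanishes at $0$ and is negative at $\pi$. Hence for $da<1$ the angle $\theta_0$ is its only zero in $(0,\pi)$. For $da\ge1$ we set $\theta_0=0$. In both cases
\begin{equation}\label{eq:theta0}
dh(\theta_0)=\theta_0,\qquad dh(x)>x\quad\text{for }\theta_0<x\le\pi.
\end{equation}
Throughout the paper we write
\[
\Theta=(\theta_0,\,2\pi-\theta_0).
\]

\section{Expansion of the semigroup}\label{sec:expansion}

The aim of this section is the following result.

\begin{theorem}\label{thm:expansion}
For every $\theta\in\Theta$ and every $x\in\mathbb R$ we have $\sup_w|F_{w,\theta}'(x)|=\infty$.
\end{theorem}

By complex conjugation it suffices to treat $\theta\in(\theta_0,\pi]$, and we fix such a $\theta$ until the theorem is proved. We begin with a dichotomy, which can also be found in \cite{PR20,BBGP}.

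\begin{lemma}\label{lem:dichotomy}
At least one of the following holds.
\begin{enumerate}
\item[(a)] $|(F_d^n)'(x)|\to\infty$ as $n\to\infty$, for every $x\in\mathbb R$.
\item[(b)] We have $\theta<\pi$ and $da<1$, and there is $\xi\in(0,\theta)$ with $F_d(\xi)=\xi$ and $dh'(\xi)\le1$.
\end{enumerate}
\end{lemma}

\begin{proof}
The map $f_d$ interchanges the two sides of the unit circle, so $g=f_d\circ f_d$ is a Blaschke product of degree $d^2$. If $g$ has a fixed point in the unit disk, we move it to $0$ by a conjugation. On the circle we then have $|g'(z)|=\sum_j(1-|z_j|^2)/|z-z_j|^2>1$, where the $z_j$ are the zeros of $g$, one of which is $0$. This gives (a).

Otherwise, by the Denjoy--Wolff theorem, $g$ has a fixed point $e^{i\xi}$, $|\xi|\le\pi$, with $|g'(e^{i\xi})|\le1$. If $F_d(\xi)\not\equiv\xi$, then $F_d$ interchanges these two points, contradicting Lemma~\ref{lem:julia}. So $\xi+dh(\xi)\equiv\theta$ and $dh'(\xi)\le1$. We claim that $|\xi|+dh(|\xi|)<\pi$. If not, then $s+dh(s)=\pi$ for some $0<s\le|\xi|$ with $s<\pi$, and \eqref{eq:sinh} gives
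\[
\sin s=\sin(dh(s))<d\sin h(s)=dh'(s)\sin s\le\sin s,
\]
which is absurd. It follows that $\xi+dh(\xi)=\theta<\pi$. Hence $0<\xi<\theta$ and $da<dh'(\xi)\le1$.
\end{proof}

In case (a) there is nothing left to prove, so we assume (b). Let
\[
A=\mathbb R\setminus\big((0,\theta)+2\pi\mathbb Z\big).
\]
We show that an orbit in $A$ can be kept there and expanded, and then that every orbit can be steered into $A$.

\subsection{Expanding orbits outside an arc}

For $x$ and $F_k(x)$ in $A$ put
\[
\|F_k'(x)\|=|F_k'(x)|\,\frac{\sin^2\frac{x-\xi}2}{\sin^2\frac{F_k(x)-\xi}2}.
\]
This is the derivative in the metric $dx/\sin^2\frac{x-\xi}2$, which on $A$ is comparable to the Euclidean metric.

\begin{lemma}\label{lem:stay}
There is $\kappa>1$ with the following property: for every $x\in A$ there is $k\in\{1,\dots,d\}$ with $F_k(x)\in A$ and $\|F_k'(x)\|\ge\kappa$.
\end{lemma}

\begin{proof}
We may assume that $x\in[-\pi,0]\cup[\theta,\pi]$. If $F_d(x)\in A$, then Lemma~\ref{lem:julia} with $y=\xi$ gives $\|F_d'(x)\|>1$. The set of such $x$ is compact, so this bound is uniform.

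Suppose that $F_d(x)\notin A$, and put $u=h(x)\in[-\pi,\pi]$. Then $du$ lies in an interval $J=(2\pi m,2\pi m+\theta)$ with $m\in\mathbb Z$. By \eqref{eq:theta0} either $du\le0$ or $du>\theta$, so $m\ne0$. Therefore $J$ is disjoint from $[-\pi,\pi]$, and $u\notin J$. Let $k<d$ be the largest integer with $ku\notin J$, and put $n=k+1$. Then $2\le n\le d$ and $nu\in J$. The gaps between the translates of $J$ by $2\pi\mathbb Z$ have length $2\pi-\theta>|u|$, so $ku$ lies in none of these translates. This means that $F_k(x)\in A$.

Let $v=h(\xi)$. Since $dv=\theta-\xi$, we have $0<v<\pi/d$. Put $\varepsilon=\min(v,\pi/d-v)$. If $m>0$, then $nu>2\pi$, so that
\[
\frac\pi n+\varepsilon\le\frac{2\pi}n-\frac\pi d+\varepsilon<u-v<\pi.
\]
If $m<0$, then $nu<-\pi$, so that
\[
\frac\pi n+\varepsilon<v-u\le\pi+\frac\pi d-\varepsilon\le2\pi-\frac\pi n-\varepsilon.
\]
In both cases $u-v$ has distance at least $\pi/n+\varepsilon$ from $2\pi\mathbb Z$. By \eqref{eq:twopoint} and the inequality $1/h'(\xi)\ge d\ge n$,
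\[
\|F_k'(x)\|\ge kh'(x)\sin^2\frac{x-\xi}2=\frac k{h'(\xi)}\sin^2\frac{u-v}2\ge n(n-1)\sin^2\Big(\frac\pi{2n}+\frac\varepsilon2\Big).
\]
Concavity of the sine on $[0,\pi/4]$ gives $\sin\frac\pi{2n}\ge\frac{\sqrt2}n$. Hence the right-hand side is strictly larger than $2(n-1)/n\ge1$. It takes only finitely many values as $x$ varies, and the lemma follows.
\end{proof}

\subsection{Leaving the arc}

We first record a property of the boundary parameter $\theta_0$.

\begin{lemma}\label{lem:boundary}
The map $P=F_{d,\theta_0}\circ F_{1,\theta_0}$ satisfies $P(s)\le s$ for all $s\in[0,\theta_0]$.
\end{lemma}

\begin{proof}
The map $P$ is increasing, with $P(0)=0$ and $P(\theta_0)<\theta_0$. By \eqref{eq:twopoint} and \eqref{eq:theta0},
\[
P'(0)=dh'(\theta_0)h'(0)=\frac{d\sin^2(t/d)}{\sin^2t},\qquad t=\frac{\theta_0}2\in\Big(0,\frac\pi2\Big).
\]
This is at most $1$. Indeed, for $d=2$ we have $\sin t/\sin(t/2)=2\cos(t/2)\ge\sqrt2$, and for $d\ge3$ we have $\sqrt d\sin(t/d)\le t/\sqrt3\le2t/\pi\le\sin t$. If $P(s)>s$ for some $s\in(0,\theta_0)$, then the first fixed point $y>s$ of $P$ lies in $(0,\theta_0)$ and satisfies $P'(y)\le1$. So $P'(0)P'(y)\le1$, contradicting Lemma~\ref{lem:julia}.
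\end{proof}

\begin{lemma}\label{lem:leave}
For every $x\in\mathbb R$ there is a word $w$ with $F_w(x)\in A$.
\end{lemma}

\begin{proof}
Suppose that the orbit $Y=\{F_w(x)\}_w$ misses $A$. We may assume that $x\in(0,\theta)$. If $y\in Y\cap(0,\theta)$, then each of the numbers $h(y),2h(y),\dots,dh(y)$ lies in $(0,\theta)+2\pi\mathbb Z$. Since $0<h(y)<\pi$, induction shows that they all lie in $(0,\theta)$, and hence so do the points $F_k(y)$. Thus $Y\subset(0,\theta)$.

Let $m=\inf Y$ and $M=\sup Y$. Then $F_d(M)\ge m$ and $F_1(m)\le M$, that is,
\begin{equation}\label{eq:mM}
m+dh(M)\le\theta\le M+h(m).
\end{equation}
In particular $M-dh(M)\ge m-h(m)\ge0$, so $M\le\theta_0$ by \eqref{eq:theta0}. As $M\le\theta_0<M+h(m)$, there is $s\in[0,m)$ with $M+h(s)=\theta_0$. Lemma~\ref{lem:boundary} gives $M+h(s)-dh(M)=P(s)\le s$, and therefore
\[
m-h(m)\le M-dh(M)\le s-h(s).
\]
On the other hand $m+h(m)<\pi$ by \eqref{eq:mM}. For $0<t\le m$ we thus have $0<h(t)<t<\pi-h(t)$, and so $h'(t)<1$ by \eqref{eq:sinh}. Hence $t-h(t)$ is strictly increasing on $[0,m]$, a contradiction.
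\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:expansion}]
In case (b), map $x$ into $A$ by Lemma~\ref{lem:leave} and then apply Lemma~\ref{lem:stay} repeatedly. The derivative along the resulting orbit grows exponentially.
\end{proof}

\subsection{Two consequences}

We write $B(z,r)$ for the open disk in $\mathbb C$ with center $z$ and radius $r$.

\begin{corollary}\label{cor:uniform}
Let $\theta_*\in\Theta$. There are $r,C>0$ such that for all real $\theta'$ and $x$ with $|\theta'-\theta_*|<r$ there is a word $w$ with the following properties. The function $(\theta,z)\mapsto F_{w,\theta}(z)$ extends holomorphically to $B(\theta',r)\times B(x,r)$. On this set $|\partial_zF_w-c|\le1$ for some constant $c$ with $|c|\ge4$, and $\partial_\theta F_w$, $\partial_zF_w$ and $\partial_z^2F_w$ are bounded by $C$ in modulus.
\end{corollary}

\begin{proof}
For each $x_0$, Theorem~\ref{thm:expansion} provides a word for which $c=F_{w,\theta_*}'(x_0)$ satisfies $|c|\ge4$. The required bounds hold on $B(\theta_*,2r_0)\times B(x_0,2r_0)$ for some $r_0>0$ and some $C$. The derivatives of $F_w$ are $2\pi$-periodic in $z$, and finitely many of the disks $B(x_0,r_0)$ cover $[0,2\pi]$. Take the smallest of their radii and the largest of their constants.
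\end{proof}

\begin{corollary}\label{cor:julia}
Let $\lambda=e^{i\theta}$ with $\theta\in\Theta$. Then the Julia set of the semigroup $\langle f_1,\dots,f_d\rangle$ is $\Sone$, and $\bigcup_wf_w(I)=\Sone$ for every non-empty open arc $I$.
\end{corollary}

\begin{proof}
We have $f_w^{-1}(\Sone)=\Sone$ for every $w$, so the family $\{f_w\}$ is normal off the circle. By Theorem~\ref{thm:expansion} it is not normal at any point of the circle. Let $U$ be a disk with $\emptyset\ne U\cap\Sone\subset I$. If $\zeta\in\Sone$ lies in no $f_w(I)$, then neither do its four preimages under $f_2\circ f_2$. All $f_w$ would then omit these four points on $U$, contrary to Montel's theorem.
\end{proof}

\section{Zeros on the unit circle}\label{sec:circle}

For a word $w$ we consider the real analytic function
\[
x_w(\theta)=F_{w,\theta}(0),\qquad\theta\in\mathbb R.
\]
By \eqref{eq:sphzero}, if $x_w(\theta)\equiv\pi$, then $e^{i\theta}\in\ZS$. Let $\mathcal E$ be the set of points of $\Theta$ at which the family of real functions $\{x_w\}$ is equicontinuous.

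\begin{lemma}\label{lem:closed}
If $\theta_*\in\Theta\cap\overline{\mathcal E}$, then the derivatives $x_u'$ are bounded on a neighborhood of $\theta_*$, uniformly over all words $u$.
\end{lemma}

\begin{proof}
Take $r$ and $C$ from Corollary~\ref{cor:uniform}, put $\delta=\min(r,r/C)$, and choose $\theta'\in\mathcal E$ with $|\theta'-\theta_*|<\delta/4$. Given a word $u$, let $y_0=x_u(\theta')$. Inductively, let $w_j$ be the word that the corollary assigns to the pair $(\theta',y_{j-1})$, and let $y_j=F_{w_j,\theta'}(y_{j-1})$.

For $\theta\in B(\theta',\delta)$ the map $F_{w_j,\theta}$ expands distances in $B(y_{j-1},r)$ by a factor at least $3$, and it sends $y_{j-1}$ to within $C\delta\le r$ of $y_j$. So it is injective on this disk and its image contains $B(y_j,r)$. The inverse
\[
\varphi_{j,\theta}:B(y_j,r)\to B(y_{j-1},r)
\]
contracts distances by a factor $3$ and depends holomorphically on $\theta$. The functions
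\[
s_n(\theta)=\varphi_{1,\theta}\circ\dots\circ\varphi_{n,\theta}(y_n)
\]
satisfy $|s_{n+1}-s_n|\le3^{-n}r$. Hence they converge on $B(\theta',\delta)$ to a holomorphic function $s$ with $|s-y_0|\le r$.

Since $\theta'\in\mathcal E$, there is a real interval around $\theta'$ on which $x_{uw_1\cdots w_j}(\theta)\in B(y_j,r)$ for all $j\ge0$. On this interval
\[
x_u(\theta)=\varphi_{1,\theta}\circ\dots\circ\varphi_{n,\theta}\big(x_{uw_1\cdots w_n}(\theta)\big),
\]
so that $|x_u-s_n|\le3^{-n}r$ for all $n$, and $x_u=s$. By analyticity, $x_u=s$ on all of $(\theta'-\delta,\theta'+\delta)$. The Cauchy estimate now gives $|x_u'(\theta)|\le2r/\delta$ for $|\theta-\theta'|<\delta/2$. Neither the bound nor the interval depends on $u$.
\end{proof}

\begin{proposition}\label{prop:empty}
The set $\mathcal E$ is empty.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:closed} the set $\mathcal E$ is open and closed in the interval $\Theta$, so it suffices to show that $\pi\notin\mathcal E$. Let $x_n$ be the function $x_w$ for the word consisting of $n$ letters $2$. Then $x_1(\theta)=\theta$ and $x_{n+1}(\theta)=\theta-2h(x_n(\theta))$. Hence $x_n(\pi)\equiv\pi$ for all $n\ge1$, and
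\[
x_1'(\pi)=1,\qquad x_{n+1}'(\pi)=1-\frac2a\,x_n'(\pi).
\]
This affine recursion is expanding, and $1$ is not its fixed point. So $x_n'(\pi)$ is unbounded, and $\pi\notin\mathcal E$ by Lemma~\ref{lem:closed}.
\end{proof}

\begin{proof}[Proof of statement (1) in Theorem \ref{thm:main}]
Let $\theta_*\in\Theta$. By Proposition~\ref{prop:empty} there are $\varepsilon>0$, real numbers $\theta_n\to\theta_*$ and words $u_n$ such that
\[
|x_{u_n}(\theta_n)-x_{u_n}(\theta_*)|\ge\varepsilon.
\]
After passing to a subsequence, we find an open interval $I$ and integers $m_n$ such that $I+2\pi m_n$ lies between $x_{u_n}(\theta_*)$ and $x_{u_n}(\theta_n)$ for every $n$.

By Corollary~\ref{cor:julia} there are a word $w$ and a point $y\in I$ with $F_{w,\theta_*}(y)\equiv\pi$. Since $F_w'$ does not vanish, $y$ extends to a continuous function $y(\theta)\in I$, defined near $\theta_*$, with $F_{w,\theta}(y(\theta))\equiv\pi$. For large $n$ the function $x_{u_n}(\theta)-y(\theta)-2\pi m_n$ changes sign between $\theta_*$ and $\theta_n$. At a point $\theta$ where it vanishes we have $x_{u_nw}(\theta)\equiv\pi$, so $e^{i\theta}\in\ZS$. This proves that
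\[
\Arc[\lambda_0,\overline{\lambda_0}]\subset\overline{\ZS\cap\Sone}\subset\overline{\ZG\cap\Sone}\subset\overline{\ZG}\cap\Sone.
\]
By Theorem~\ref{thm:PR} the last set is contained in the first.
\end{proof}

\section{Density of the ratios}\label{sec:ratios}

We now allow all trees in $\mathcal T_{d+1}$, and keep the parameter fixed.

\begin{proposition}\label{prop:dense}
Let $\lambda=e^{i\theta}$ with $\theta\in\Theta\setminus\{\pi\}$. Then $\{R(\lambda):R\in\mathcal R\}$ is dense in $\Sone$.
\end{proposition}

\begin{proof}
Let $X$ be the set of $x\in\mathbb R$ for which $e^{ix}$ lies in the closure of these values. It is closed and $2\pi$-periodic. By \eqref{eq:recursion} it is invariant under every $F_w$ and under the operation
\begin{equation}\label{eq:binary}
(x,y)\mapsto\theta-h(x)-h(y).
\end{equation}
In view of Corollary~\ref{cor:julia} it suffices to show that $X$ contains an interval.

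The matrix of the M\"obius transformation $f_1$ satisfies
\[
\frac{\operatorname{tr}^2}{\det}=\frac{(1+\lambda)^2}{\lambda(1-b^2)}=-\frac{4\cos^2(\theta/2)}{b^2-1}<0,
\]
so $f_1$ is loxodromic. It does not fix $\lambda$, because $\lambda\ne1$. Hence the $f_1$-orbit of $\lambda$ is infinite, and $X$ has a non-isolated point $y_0$.

Let $N=2^n$. Placing $x_1,\dots,x_N$ at the leaves of the complete binary tree of depth $n$ and applying \eqref{eq:binary} at all other vertices defines an analytic function $\Phi(x_1,\dots,x_N)$ that maps $X^N$ into $X$. At $(y_0,\dots,y_0)$ all its partial derivatives equal the same number $\beta\ne0$. For $y\in X\setminus\{y_0\}$ close to $y_0$, the set $X$ thus contains the points
\[
\Phi(\underbrace{y,\dots,y}_{j},y_0,\dots,y_0)=\Phi(y_0,\dots,y_0)+j\beta(y-y_0)+O(|y-y_0|^2),\qquad 0\le j\le N.
\]
Take $r$ and $C$ from Corollary~\ref{cor:uniform} with $\theta_*=\theta$. Letting $y$ approach $y_0$, we obtain a compact interval $I_0$ with $0<|I_0|<r$ such that every component of $I_0\setminus X$ has length at most $2|I_0|/N$.

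As long as $|I_j|<r$, put $I_{j+1}=F_w(I_j)$, where $w$ is the word that Corollary~\ref{cor:uniform} assigns to $\theta$ and the midpoint of $I_j$. Then $3|I_j|\le|I_{j+1}|\le C|I_j|$, so the process stops at an interval $I_J$ with $r\le|I_J|\le Cr$. At each step $|F_w''/F_w'|\le C/3$ on $I_j$, and $\sum_{j<J}|I_j|\le3r/2$. Hence the derivative of the composite map $I_0\to I_J$ varies by a factor at most $K=e^{Cr/2}$. It follows that every component of $I_J\setminus X$ has length at most $2KCr/N$.

The constants $K$, $C$ and $r$ do not depend on $N$. Since $X$ is closed and periodic, letting $N\to\infty$ shows that $X$ contains an interval of length $r$.
\end{proof}

\begin{remark}
The proposition fails for all other $\lambda\in\Sone$. For $\lambda=\pm1$ all ratios lie in $\{-1,1\}$. For $0<\theta\le\theta_0$ we have $dh(\theta)\le\theta$, so by \eqref{eq:recursion} all ratios lie in $\Arc[1,\lambda]$. The case $-\theta_0\le\theta<0$ is symmetric.
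\end{remark}

\section{Zeros near the unit circle}\label{sec:near}

In this section $\lambda$ is complex. We start with the usual link between zeros and normality.

\begin{lemma}\label{lem:montel}
If $\lambda'\notin\{0,-1\}$ and $\mathcal R$ is not normal at $\lambda'$, then $\lambda'\in\overline{\ZT}$.
\end{lemma}

\begin{proof}
Suppose that a disk around $\lambda'$ avoids $\ZT\cup\{0,-1\}$. For $R\in\mathcal R$ the functions $\lambda\gamma(R)$ and $\lambda\gamma(R)^2$ belong to $\mathcal R$, so they omit $-1$ on this disk. Hence $\lambda\gamma(R)$ avoids the three holomorphic functions $-1$ and $\pm\sqrt{-\lambda}$, whose values are distinct. After normalizing these to $0,1,\infty$ by M\"obius transformations depending holomorphically on $\lambda$, Montel's theorem shows that $\mathcal R$ is normal on the disk.
\end{proof}

\subsection{Blocks and their fixed points}

\begin{definition}
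A \emph{step} is one of the families of maps
\[
z\mapsto\lambda\gamma(z)^k\quad(1\le k\le d),\qquad\quad z\mapsto\lambda\gamma(S(\lambda))\gamma(z)\quad(S\in\mathcal R).
\]
A \emph{block} $g=g_\lambda$ is a finite composition of steps. Its \emph{degree} $D$ is its degree in $z$.
\end{definition}

A block describes a tree with $D$ free leaves that all receive the same input $z$. Giving them separate inputs, that is, replacing each power $\gamma(z)^k$ by a product of $k$ factors in independent variables, we obtain a rational function $\Gamma_\lambda(z_1,\dots,z_D)$. It is holomorphic near $\Sone\times(\Sone)^D$, and $\Gamma_\lambda(z,\dots,z)=g_\lambda(z)$. By \eqref{eq:recursion} it maps $\mathcal R^D$ into $\mathcal R$. The symmetries of the tree permute the free leaves transitively, so
\begin{equation}\label{eq:partials}
\frac{\partial\Gamma_\lambda}{\partial z_j}(z,\dots,z)=\frac{g_\lambda'(z)}D,\qquad j=1,\dots,D.
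\end{equation}

\begin{lemma}\label{lem:nonconstant}
Let $g$ be a block of degree $D\ge2$, and let $p(\lambda)$ be a fixed point of $g_\lambda$ that depends holomorphically on $\lambda$ near $\lambda_*\in\Sone$, with $p(\lambda_*)\in\Sone$. Then the multiplier $\Lambda(\lambda)=g_\lambda'(p(\lambda))$ is not constant.
\end{lemma}

\begin{proof}
Write the steps of $g$ as $z\mapsto\mu_j(\lambda)\gamma(z)^{k_j}$ for $j=1,\dots,n$. The $\mu_j$ are rational functions with $\mu_j(0)=0$, because $S(0)=0$ for $S\in\mathcal R$. Let $z_0=p$ and $z_j=\mu_j\gamma(z_{j-1})^{k_j}$, so that $z_n=z_0$. The $z_j$ are algebraic functions of $\lambda$, and logarithmic differentiation gives
\[
\Lambda=\prod_{j=1}^nk_j\,\frac{(1-b^2)\,z_{j-1}}{(z_{j-1}+b)(bz_{j-1}+1)}.
\]
Continue these functions analytically along a path that ends at $\lambda=0$. Each $z_j$ has a limit in $\widehat{\mathbb C}$. If one of the limits differs from $-1/b$, the pole of $\gamma$, then the next limit in the cycle is $0$. In that case all limits are $0$, and $\Lambda\to0$. Otherwise all limits are $-1/b$, and $\Lambda\to\infty$. As $\Lambda(\lambda_*)$ is finite and non-zero, $\Lambda$ is not constant.
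\end{proof}

\begin{proposition}\label{prop:criterion}
Let $\lambda_*\in\Sone$ and let $g$ be a block of degree $D$. Suppose that $g_{\lambda_*}$ has a fixed point $p_*\in\Sone$ with multiplier in the real interval $(-D,-1)$. Suppose also that every neighborhood of $p_*$ contains $S(\lambda_*)$ for at least two different functions $S\in\mathcal R$. Then $\lambda_*\in\Int\big(\overline{\ZT}\big)$.
\end{proposition}

\begin{proof}
Let $p(\lambda)$ be the holomorphic continuation of $p_*$, let $\Lambda(\lambda)$ be its multiplier, and put $\nu=\Lambda/D$. We work on a disk $U$ around $\lambda_*$, which will be shrunk finitely many times. We may assume that $|\nu|<1<|\Lambda|$ on $U$, and that the coefficients $\mu_j$ of the steps of $g$ have neither zeros nor poles there. Let $\overline{\mathcal R}$ be the closure of $\mathcal R$ in the space of holomorphic maps $U\to\widehat{\mathbb C}$, with the topology of locally uniform convergence.

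\smallskip
\emph{The fixed point is a limit of ratios.} Following \cite{BGGS}, consider the Fibonacci-type map
\[
(z_1,\dots,z_D)\mapsto\big(z_2,\dots,z_D,\Gamma_\lambda(z_1,\dots,z_D)\big).
\]
It fixes $\mathbf p(\lambda)=(p(\lambda),\dots,p(\lambda))$. By \eqref{eq:partials}, for $\lambda=\lambda_*$ its derivative at this point has characteristic polynomial
\[
\chi(t)=t^D+\alpha(t^{D-1}+\dots+t+1),\qquad\alpha=-\nu(\lambda_*)\in(0,1).
\]
We have $(t-1)\chi(t)=t^{D+1}-(1-\alpha)t^D-\alpha$. A root of $\chi$ with $|t|\ge1$ would therefore satisfy $t=(1-\alpha)+\alpha t^{-D}$, which forces $t=1$. But $\chi(1)>0$, so all roots lie in the open unit disk.

Consequently, for a suitable norm on $\mathbb C^D$ and for small $U$, the Fibonacci-type map contracts a ball of fixed radius around $\mathbf p(\lambda)$, uniformly in $\lambda\in U$. Similarly
\[
q_\lambda(z)=\Gamma_\lambda(z,p(\lambda),\dots,p(\lambda))
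\]
fixes $p(\lambda)$ with multiplier $\nu(\lambda)\ne0$, so it is an injective contraction of a disk of fixed radius around $p(\lambda)$. By hypothesis we can choose $S\in\mathcal R$, not identically equal to $p$, with $S(\lambda_*)$ as close to $p_*$ as we like. After shrinking $U$ we may assume that, for all $\lambda\in U$, the point $(S(\lambda),\dots,S(\lambda))$ lies in the above ball and $S(\lambda)$ lies in the above disk. The iterates of $(S,\dots,S)$ have entries in $\mathcal R$ and converge uniformly to $\mathbf p$. Hence $p\in\overline{\mathcal R}$.

It follows by induction that the functions $y_n(\lambda)=q_\lambda^n(S(\lambda))$ belong to $\overline{\mathcal R}$. So do the functions $g_\lambda^m(y_n(\lambda))$, for all $m,n\ge0$.

\smallskip
\emph{The ratios are nowhere normal on $U$.} Let $\lambda'\in U$ be a point with $S(\lambda')\ne p(\lambda')$, and suppose that $\mathcal R$ is normal on a disk $U'\subset U$ around $\lambda'$. Then $\overline{\mathcal R}$ is normal on $U'$ as well.

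For each $\lambda\in U$ let $\Psi_\lambda:\mathbb C\to\widehat{\mathbb C}$ linearize the repelling fixed point, so that
\[
\Psi_\lambda(0)=p(\lambda),\qquad\Psi_\lambda'(0)=1,\qquad g_\lambda(\Psi_\lambda(t))=\Psi_\lambda(\Lambda(\lambda)t).
\]
By Koenigs' theorem for $q_\lambda$, the sequence $(y_n(\lambda)-p(\lambda))/\nu(\lambda)^n$ has a finite limit $c(\lambda)$, and $c(\lambda')\ne0$. For each fixed $\lambda$ and large $n$ we can therefore write $y_n(\lambda)=\Psi_\lambda(t_n(\lambda))$, where $t_n(\lambda)/\nu(\lambda)^n\to c(\lambda)$.

Choose $\rho>0$ such that $\Psi_{\lambda'}$ is injective on $\{|t|\le\rho\}$. For large $n$ let $m_n\ge0$ be the largest integer with $|\Lambda(\lambda')^{m_n}t_n(\lambda')|\le\rho$, and put
\[
\psi_n(\lambda)=g_\lambda^{m_n}(y_n(\lambda))\in\overline{\mathcal R}.
\]
By the maximality of $m_n$, the values $\psi_n(\lambda')=\Psi_{\lambda'}(\Lambda(\lambda')^{m_n}t_n(\lambda'))$ stay away from $p(\lambda')$. On the other hand, the open set
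\[
V=\{\lambda\in U':|\Lambda(\lambda)|<|\Lambda(\lambda')|\}
\]
is non-empty by Lemma~\ref{lem:nonconstant} and the open mapping theorem. Since $\nu=\Lambda/D$, for each $\lambda\in V$ we have
\[
|\Lambda(\lambda)^{m_n}t_n(\lambda)|=O\Big(\Big|\frac{\Lambda(\lambda)}{\Lambda(\lambda')}\Big|^{m_n+n}\Big)\longrightarrow0,
\]
and so $\psi_n(\lambda)\to p(\lambda)$. Any limit function of the sequence $(\psi_n)$ on $U'$ thus agrees with $p$ on $V$ but not at $\lambda'$. This contradicts the identity principle.

By Lemma~\ref{lem:montel}, all points of $U$ outside a discrete set belong to $\overline{\ZT}$. Hence $U\subset\overline{\ZT}$.
\end{proof}

\subsection{Proof of the remaining statements of Theorem \ref{thm:main}}

When $da<1$, Theorem~\ref{thm:PR} shows that no point of $\Arc[\overline{\lambda_0},\lambda_0]$ is interior to $\overline{\ZG}$. It therefore suffices to verify the hypotheses of Proposition~\ref{prop:criterion} at $\lambda_*=e^{i\theta}$ for every $\theta\in\Theta$, and at $\lambda_*=1$ when $da>1$.

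\smallskip
\emph{The case $\theta\in\Theta\setminus\{\pi\}$.} By Proposition~\ref{prop:dense}, the steps of the second kind lift at $\lambda_*$ to maps $x\mapsto c-h(x)$, where $c$ can be taken from a dense subset of $\mathbb R$. Since $h'$ takes all values in $[a,1/a]$, for a large even integer $n$ there is $y\in\mathbb R$ with
\[
2a\,h'(\theta)\,h'(y)^{n-1}=\tfrac32.
\]
Apply first $F_2$, and then the maps $x\mapsto c_j-h(x)$ for $j=1,\dots,n$, where
\[
c_1=y+h(\theta),\qquad c_2=\dots=c_{n-1}=y+h(y),\qquad c_n=h(y).
\]
The orbit of $0$ is $0\mapsto\theta\mapsto y\mapsto\dots\mapsto y\mapsto0$. The composition consists of an odd number of decreasing maps, so it fixes $0$ with multiplier $-3/2$. Now replace the $c_j$ by nearby values from the dense set. We obtain a block of degree $2$ which at $\lambda_*$ has a fixed point on the circle with multiplier in $(-2,-1)$. The second hypothesis holds by Proposition~\ref{prop:dense}.

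\smallskip
\emph{The case $\lambda_*=-1$.} At this parameter $f_2(1)=-1$ and $f_1(-1)=1$, so $f_1\circ f_2$ fixes $1$ with multiplier $(-2a)(-1/a)=2$. The step $\sigma(z)=\lambda\gamma(\lambda)\gamma(z)$ reduces to $\gamma$, and fixes $1$ with multiplier $-a$. Choose $n$ with $2^na>1$. The block $\sigma\circ(f_1\circ f_2)^n$ has degree $2^n$ and fixes $1$ with multiplier $-2^na\in(-2^n,-1)$. The two different ratios $f_{1,\lambda}(\lambda)$ and $f_{1,\lambda}(f_{2,\lambda}(\lambda))$ both take the value $1$ at $\lambda_*$.

\smallskip
\emph{The case $\lambda_*=1$ and $da>1$.} The block $f_d$ has degree $d$ and fixes $1$ with multiplier $-da\in(-d,-1)$. The two different ratios $\lambda$ and $\lambda\gamma(\lambda)$ both take the value $1$ at $\lambda_*$.

\smallskip
This completes the proof of Theorem~\ref{thm:main}. \qed

\end{document}
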